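\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\as}{\alpha_s}
\newcommand{\qb}{\bar q}

\begin{document}

\title{Jets in nuclear collisions at the LHC:\\
AN $AA$ BASELINE WITHOUT PARTON DISTRIBUTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reference cross sections for hard probes in $AA$ collisions depend on
nuclear parton distributions, and the ratios now in use cancel this
dependence only approximately. We show that it can be removed to any
given order in perturbative QCD. For every $n$ we construct weighted sums
$S$ of two- and three-jet cross sections for which collinear
factorization implies $S_{AA}S_{pp}/(S_{Ap}S_{pA})=1+{\cal O}(\as^{n+1})$.
The relation holds for arbitrary proton and nuclear distributions, and
the four collision energies need not be equal. The main step is a proof
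that the tree-level three-jet distributions of the seven partonic
channels are linearly independent. We also show that no non-negative jet
weight achieves the cancellation at equal energies, and we give the
optimal bounds on the ordinary double ratio at equal energies.
\end{abstract}

\tableofcontents

\section{WHY A PDF-FREE BASELINE: INTRODUCTION AND SUMMARY}
\label{sec:intro}

A hard probe measures the matter formed in an $AA$ collision only if its
cross section without that matter is known. The CERN report by Accardi
{\em et al.}~\cite{Accardi} laid out how $pA$ collisions should supply
this baseline. One checks collinear factorization in $pA$, extracts the
nuclear parton distribution functions (nPDFs), and computes the $AA$ cross
section from them. The report asked for $pp$ and $pA$ runs at the $AA$
energy for this purpose.

Although the global fits have improved greatly since then~\cite{fits},
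the nPDFs remain the main uncertainty of the baseline in light-ion
collisions~\cite{Huss,Gebhard,Jonas}. Recent work has therefore looked for
ratios in which they cancel. Gebhard, Mazeliauskas and
Takacs~\cite{Gebhard} found a kinematic window where this nearly happens
for jet-triggered hadron yields. Mixed-energy ratios, which avoid a
dedicated reference run, were studied in Refs.~\cite{mixed}. The work
closest to ours is that of Jonas {\em et al.}~\cite{Jonas}, who proposed
the double ratio $R_{\rm OO}/R_{p\rm O}^2$ of hadron nuclear modification
factors. They found at next-to-leading order (NLO) that the uncertainties
of current nPDF sets largely cancel in it. With this ratio ALICE obtained
$4.9\sigma$ evidence for parton energy loss in OO collisions, whereas
$R_{\rm OO}$ alone lies only $1.8\sigma$ below the lowest nPDF
baseline~\cite{ALICE}.

These cancellations are approximate, and what is left over is estimated
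from the fitted distributions. Here we show that {\em the dependence on
the PDFs can be made to vanish identically through any prescribed order in
$\as$}. Table~\ref{tab:compare} compares the result with the existing
methods.

\begin{table}[htb]
\begin{center}
\caption{Dependence of $AA$ baselines on the nuclear modification of the
PDFs.}
\label{tab:compare}
\vskip0.3cm
\begin{tabular}{l|c|l}
\hline\hline
observable & collision energies & dependence on the modification\\
\hline
$R_{AA}$ \cite{Accardi,Huss} & equal & linear, at leading order\\
$R_{AA}/R_{pA}^2$ \cite{Jonas,ALICE} & unequal & linear but reduced, at leading order\\
$R_{AA}/R_{pA}^2$ \cite{Jonas} & equal & quadratic, at leading order\\
Eq.~(\ref{rule}) & arbitrary & none through relative order $\as^n$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

{\bf Section 2} defines the observables and states the one hypothesis
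behind the main result, leading-power collinear factorization for
inclusive jet cross sections.

{\bf Section 3} separates the partonic channels. Its starting point is the
single effective subprocess approximation~\cite{SES}, in which the two-jet
cross section is proportional to $F(x_1)F(x_2)$ with
$F=g+\frac49\sum(q+\qb)$. The UA1 collaboration tested this approximate
product form~\cite{UA1}. We make it exact at leading order (LO) with an
explicit angular weight. Two-jet Born distributions are too few to do the
same for a general higher-order correction. We prove that three-jet
distributions suffice.

{\bf Section 4} contains the main result. The higher-order terms that
spoil the product form are cancelled, order by order, by weighted
three-jet events. The resulting relation has the form familiar from the
factorization of Regge residues~\cite{Regge}, but needs no high-energy
limit. Making a LO formula exact by construction is also the idea of the
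DIS scheme~\cite{AEM}. There the PDFs are redefined, while here the
observable is. We know of no earlier PDF-independent relation among $pp$,
$pA$ and $AA$ jet cross sections that is exact at a given order.

{\bf Section 5} returns to ordinary hadron and jet spectra and bounds their
double ratio for every shape of the nuclear modification.
{\bf Section 6} lists the limitations.

\vspace{0.3cm}
\noindent
{\bf In summary}, within collinear factorization one can
\begin{itemize}
\item predict a weighted $AA$ jet cross section from $pp$ and $pA$ data
alone, to any order and with no PDF input
$\longrightarrow$ Sec.~\ref{sec:rule};
\item do so without a reference run at the $AA$ energy
$\longrightarrow$ Sec.~\ref{sec:energies};
\item express every flavour-blind $AA$ jet cross section through $pp$ and
$pA$ data, under one condition on the flavour content
$\longrightarrow$ Sec.~\ref{sec:all};
\item bound the ordinary equal-energy double ratio optimally in terms of
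the range of the nuclear modification, under a positivity condition that
is automatic at LO $\longrightarrow$ Sec.~\ref{sec:bounds}.
\end{itemize}

\section{QCD FACTORIZATION FOR WEIGHTED JET CROSS SECTIONS}
\label{sec:fact}

\subsection{The observables}

Let beams $A$ and $B$ collide with energies $E_1$ and $E_2$ per nucleon, so
that $s=4E_1E_2$. Either beam may be a proton. All cross sections are
minimum bias and divided by the product of the mass numbers. Jets are
defined by the anti-$k_T$ algorithm~\cite{antikt} with four-momentum
recombination and radius $R\le1$. Their flavour is not measured.

An {\em $m$-jet weight} $W$ is a real, smooth, symmetric function of the
variables $(\ln p_T,y,\phi)$ of $m$ jets, with compact support. We use
$m=2$ and $m=3$. In each event $W$ is summed over all sets of $m$ distinct
jets, and the event is counted with this sum as its weight. No jet is
vetoed. We call the resulting cross section $S_{AB}[W]$, and extend the
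definition linearly to sums of two- and three-jet weights.

To a set of jets we assign the momentum fractions
\begin{equation}
X_1=\frac1{2E_1}\sum_{k=1}^m p_{Tk}\,e^{y_k},\qquad
X_2=\frac1{2E_2}\sum_{k=1}^m p_{Tk}\,e^{-y_k}.
\end{equation}
We fix some $x_0>0$ and use only weights that vanish when
$\min(X_1,X_2)<x_0$.

\subsection{The factorization hypothesis}

We work in QCD with five massless flavours, in the $\overline{\rm MS}$
scheme. The renormalization and factorization scales are set to one
constant $\mu$, and $\as=\as(\mu)$. Collinear factorization~\cite{CSS}
states that at leading power
\begin{equation}
S_{AB}[W]=\sum_{i,j}\int_0^1 dx_1dx_2\,f_i^A(x_1,\mu)f_j^B(x_2,\mu)\,
H_{ij}[W](x_1,x_2),
\label{fact}
\end{equation}
where, for an $m$-jet weight,
\begin{equation}
H_{ij}[W]=\sum_{l\ge0}\as^{m+l}\,H^{(l)}_{ij}[W].
\label{series}
\end{equation}
The kernel $H_{ij}[W]$ is the weighted partonic cross section and does not
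depend on the identity of the beams. Infrared safety is part of the
hypothesis, in its usual sense: at each order the partonic $m$-jet cross
section is a distribution in the jet variables, which acts on the test
function $W$.

The symbol ${\cal O}(\as^k)$ always refers to the expansion~(\ref{series})
at fixed $f_i(x,\mu)$. For the main result the PDFs are arbitrary
integrable functions on $[x_0,1]$. We do not use positivity, sum rules,
isospin symmetry or any assumption on the $A$-dependence.

\subsection{Three properties of the kernels}
\label{sec:properties}

\paragraph{Flavour.}
The kernels are invariant under permutations of the five flavours and
under charge conjugation. At every order $H_{ij}$ therefore depends only
on which of the seven channels
\begin{equation}
c\in\{gg,\ gq,\ qg,\ qq,\ q\qb,\ qq',\ q\qb'\}
\label{channels}
\end{equation}
contains the pair $(i,j)$. The first parton comes from beam 1, and a prime
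denotes a different flavour. This is the decomposition used in
interpolation grids for jet cross sections~\cite{fastNLO}.

\paragraph{Support.}
A jet has $p_Te^{\pm y}\le E\pm p_z$. Momentum conservation then gives
$X_1\le x_1$ and $X_2\le x_2$. The same is true in the collinear
counterterms, where the incoming momenta are reduced. Hence
$H^{(l)}_c[W]$ vanishes when $\min(x_1,x_2)<x_0$.

\paragraph{Smoothness.}
The jet algorithm commutes with longitudinal boosts and with rescalings of
all momenta. With $\hat s=x_1x_2s$, dimensional analysis and the
renormalization group give
\begin{equation}
H^{(l)}_c[W](x_1,x_2)=\frac1{\hat s}\sum_{k=0}^{l}
\ln^k\!\Big(\frac{\hat s}{\mu^2}\Big)\,{\cal D}_{clk}\big[W_{x_1x_2}\big].
\end{equation}
Here the ${\cal D}_{clk}$ are fixed distributions, and $W_{x_1x_2}$ is $W$
with every $\ln p_T$ shifted by $\frac12\ln\hat s$ and every $y$ by
$\frac12\ln(x_1E_1/x_2E_2)$. A distribution applied to a translated test
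function is a smooth function of the translation. Thus $H^{(l)}_c[W]$ is
smooth for all $x_1,x_2>0$.

\medskip
Let ${\cal K}$ be the space of seven-component functions $K_c(x_1,x_2)$
that are smooth for $x_1,x_2>0$ and vanish when $\min(x_1,x_2)<x_0$. We
have shown that {\em $H^{(l)}[W]\in{\cal K}$ for every weight and every
order}.

\section{SEPARATING THE PARTONIC CHANNELS}
\label{sec:channels}

\subsection{Two jets: an exact effective subprocess}
\label{sec:two}

For a pair of jets define
\begin{equation}
w=\frac1{4\cosh^2y^*},\qquad y^*=\tfrac12|y_1-y_2| .
\end{equation}
At LO, $w=\hat t\hat u/\hat s^2\in(0,\frac14]$. Let $B_c(w)$ be the spin-
and colour-averaged Born matrix element squared, without the coupling,
summed over all assignments of parton species to the two outgoing momenta.
We insert
\[
\frac{\hat t^2+\hat u^2}{\hat s^2}=1-2w,\qquad
\frac{\hat t^3+\hat u^3}{\hat s^3}=3w-1,\qquad
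\frac{\hat t^4+\hat u^4}{\hat s^4}=1-4w+2w^2
\]
into the standard $2\to2$ matrix elements~\cite{Born} and obtain
\begin{align}
B_{qq'}=B_{q\qb'}&=\frac89\,\frac{1-3w+w^2}{w^2},\qquad
B_{qq}=B_{qq'}-\frac8{27w},\nonumber\\
B_{q\qb}&=B_{qq'}+\frac{8(1-3w)}{27w}
 +(1-2w)\Big(\frac{40}9+\frac{32}{27w}-\frac83\Big),\nonumber\\
B_{qg}=B_{gq}&=\frac{2(1-3w+w^2)}{w^2}+\frac49\,\frac{1+w}{w},\nonumber\\
B_{gg}&=\frac92\,\frac{(1-w)^3}{w^2}+10\,(1-2w)\Big(\frac1{6w}-\frac38\Big).
\end{align}
The last term of $B_{q\qb}$ is annihilation into quarks and gluons, and the
last term of $B_{gg}$ is $gg\to q\qb$. With $\gamma_g=1$ and
$\gamma_q=\gamma_{\qb}=\frac49$ these expressions become
\begin{equation}
B_{ij}=\frac9{2w^2}\,\gamma_i\gamma_j\,h_{ij}(w),
\label{Bh}
\end{equation}
where
\begin{align}
h_{gg}&=1-\tfrac{71}{27}w+\tfrac{77}{54}w^2+\tfrac23w^3, &
h_{qg}=h_{gq}&=1-\tfrac{25}9w+\tfrac{11}9w^2,\nonumber\\
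h_{q\qb}&=1-\tfrac43w-\tfrac23w^2-4w^3, &
h_{qq'}=h_{q\qb'}&=1-3w+w^2,\label{poly}\\
h_{qq}&=1-\tfrac{10}3w+w^2 .&&\nonumber
\end{align}
Since $|dw/d\hat t|=\sqrt{1-4w}/\hat s$, the Born cross section is
\begin{equation}
\frac{d\hat\sigma_{ij}}{dw}=\frac{\pi\as^2\,B_{ij}}{\hat s\sqrt{1-4w}}
=\frac{9\pi\as^2}{2\hat s}\,
\frac{\gamma_i\gamma_j\,h_{ij}(w)}{w^2\sqrt{1-4w}} .
\label{born}
\end{equation}

The effective subprocess approximation treats the $h_{ij}$ as equal. They
are not, but they are polynomials of degree at most three that all equal 1
at $w=0$. That value can be recovered exactly from finite angles. Take any
smooth $b(w)\ge0$ of unit integral with support inside
$(\frac1{64},\frac1{32})$, and put
\begin{equation}
\rho(w)=\sum_{k=0}^3 r_k\,2^{-k}\,b(2^{-k}w),\qquad
(r_0,r_1,r_2,r_3)=\tfrac1{21}(64,-56,14,-1).
\label{rho}
\end{equation}
The support of $\rho$ lies in $\frac1{64}<w<\frac14$, that is, at
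$y^*<2.07$. One checks that $\sum_kr_k2^{kl}=\delta_{l0}$ for
$l=0,1,2,3$. Hence $\int dw\,\rho\,w^l=\delta_{l0}$ for these $l$, and
$\int dw\,\rho\,h_{ij}=1$ in every channel.

Now choose two smooth windows $\varphi$ and $\psi$ supported in $[x_0,1]$,
and a smooth even function $\chi$ of compact support with $\chi(0)=1$.
Define the two-jet weight
\begin{equation}
W_0=\frac{2X_1X_2s}{9\pi}\;w^2\sqrt{1-4w}\;\rho(w)\;
\varphi(X_1)\,\psi(X_2)\;\chi\Big(\ln\frac{p_{T1}}{p_{T2}}\Big).
\label{W0}
\end{equation}
At LO we have $X_{1,2}=x_{1,2}$ and $p_{T1}=p_{T2}$, so Eq.~(\ref{born})
gives
\begin{equation}
H^{(0)}_{ij}[W_0]=\gamma_i\varphi(x_1)\;\gamma_j\psi(x_2).
\label{rank1}
\end{equation}
This is exactly a product of one factor for each beam.

\subsection{Why the weight must change sign}
\label{sec:nogo}

Consider $pp$, $pA$, $Ap$ and $AA$ collisions with the same beam energies
and the same weight. Write $S(f,f')$ for the bilinear form~(\ref{fact}),
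and let $f^A=f^p+\delta$. Expanding,
\begin{equation}
S_{AA}S_{pp}-S_{Ap}S_{pA}=
S(\delta,\delta)\,S_{pp}-S(\delta,f^p)\,S(f^p,\delta).
\label{det}
\end{equation}
The terms linear in $\delta$ drop out, which explains the good numerical
cancellation in the ordinary double ratio. The quadratic terms remain:
{\em if $W\ge0$ is a two-jet weight with $S_{pp}>0$ at LO, there are
arbitrarily small $\delta$ for which Eq.~(\ref{det}) is nonzero at LO.}

To see this, modify only the five quark distributions, by
$\delta_f(x)=v_f\,\eta(x)$ with $\eta>0$ on $[x_0,1)$. The conditions
$\sum_fv_f=0$ and $S(\delta,f^p)=0$ are two linear equations for five
numbers, so they have a solution $v\ne0$. Then
$\sum_{f\ne f'}v_fv_{f'}=-|v|^2$, and
\[
S(\delta,\delta)=\as^2\,|v|^2\int dx_1dx_2\,\eta(x_1)\eta(x_2)
\big(H^{(0)}_{qq}-H^{(0)}_{qq'}\big)<0,
\]
because $h_{qq}-h_{qq'}=-w/3$. No choice of cuts can therefore make the
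equal-energy double ratio of jet rates independent of the nPDFs.

\subsection{Three jets: all seven channels}
\label{sec:three}

Beyond LO the seven kernels differ, while the polynomials~(\ref{poly})
span only four dimensions. We turn to three jets for the rest.

Let $T_c$ be the averaged tree-level matrix element squared for
$p_1+p_2\to p_3+p_4+p_5$ in channel $c$, summed over all assignments of
parton species to the outgoing momenta. We prove that {\em the seven
functions $T_c$ are linearly independent on every nonempty open subset of
the three-parton phase space.}

Suppose that $\sum_c\lambda_cT_c=0$ on such a subset, with constant
$\lambda_c$.

\paragraph{Continuation.}
The $T_c$ are rational functions of the invariants $p_a\cdot p_b$, with
poles only where one of these vanishes. The configurations without soft or
mutually collinear outgoing partons form the product of the open Dalitz
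triangle and the rotation group, which is connected. Those with an
outgoing parton along the beam have codimension two, so removing them
leaves a connected set. The $T_c$ are real analytic there, and the
relation extends to the whole set. We may thus take its collinear and soft
limits.

\paragraph{The collinear limit.}
Let $p_5\to(1-z)p_1$ and average over the azimuth of $p_5$. Collinear
factorization of tree amplitudes~\cite{limits} gives
\begin{equation}
z\,(p_1\cdot p_5)\,T_{ij}\ \longrightarrow\
{\rm const}\times\sum_kP_{ki}(z)\,B_{kj}(w),
\end{equation}
with the same nonzero constant in all channels. Here $w$ refers to the
remaining $2\to2$ process and is independent of $z$. The splitting
functions are $P_{qq}=\frac43p_{qq}$, $P_{gq}=\frac43p_{gq}$,
$P_{qg}=\frac12p_{qg}$ and $P_{gg}=3p_{gg}$, with
\begin{align}
p_{qq}&=\frac2{1-z}-1-z, & p_{gq}&=\frac2z-2+z,\nonumber\\
p_{qg}&=1-2z+2z^2, & p_{gg}&=\frac2{1-z}+\frac2z-4+2z-2z^2 .
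\end{align}
The assumed relation becomes
\begin{equation}
a_{gg}\,p_{gg}+a_{qg}\,p_{qg}+a_{qq}\,p_{qq}+a_{gq}\,p_{gq}=0
\quad\mbox{for all $z$ and $w$},
\label{coll}
\end{equation}
where
\begin{align}
a_{gg}&=3\,(\lambda_{gg}B_{gg}+\lambda_{gq}B_{qg}),\nonumber\\
a_{qg}&=5\lambda_{gg}B_{qg}
 +\tfrac12\lambda_{gq}\,(B_{qq}+B_{q\qb}+8B_{qq'}),\nonumber\\
a_{qq}&=\tfrac43\Big(\lambda_{qg}B_{qg}+{\sum_c}'\lambda_cB_c\Big),\qquad
a_{gq}=\tfrac43\Big(\lambda_{qg}B_{gg}+B_{qg}{\sum_c}'\lambda_c\Big).
\end{align}
The primed sums run over the four channels without an incoming gluon.

The $z^2$ term of Eq.~(\ref{coll}) requires $a_{gg}-a_{qg}=0$. We multiply
this by $w^2/2$ and use Eqs.~(\ref{Bh}) and~(\ref{poly}). The coefficients
of $w^0$ and $w^3$ give
\begin{equation}
\tfrac74\lambda_{gg}+\tfrac79\lambda_{gq}=0,\qquad
\tfrac92\lambda_{gg}+\tfrac89\lambda_{gq}=0 .
\end{equation}
The determinant is $-35/18$, so $\lambda_{gg}=\lambda_{gq}=0$.

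The poles of Eq.~(\ref{coll}) at $z=0$ and $z=1$ now give $a_{gq}=0$ and
$a_{qq}=0$. The cubic term of $w^2a_{gq}$ gives $\lambda_{qg}=0$, and the
cubic term of $w^2a_{qq}$ gives $\lambda_{q\qb}=0$. What is left of
$a_{qq}=0$ is
$\lambda_{qq}h_{qq}+(\lambda_{qq'}+\lambda_{q\qb'})h_{qq'}=0$. These two
polynomials are not proportional, so
\begin{equation}
\lambda_{qq}=0,\qquad \lambda_{qq'}+\lambda_{q\qb'}=0 .
\label{last}
\end{equation}

\paragraph{The soft limit.}
It remains to distinguish $qq'$ from $q\qb'$. Take the hard scattering at
$90^\circ$ in its rest frame, and let $p_5$ be perpendicular to the
scattering plane, with energy $\omega\to0$. The $1/\omega^2$ term comes
only from the assignments in which $p_5$ is a gluon. By the eikonal
formula~\cite{limits} it is, up to a common constant, the Born term times
\begin{equation}
-\sum_{a\ne b}\langle{\bf T}_a\!\cdot{\bf T}_b\rangle(1-\cos\theta_{ab})
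=\tfrac{16}3-4\,\langle{\bf T}_1\!\cdot{\bf T}_2\rangle .
\label{soft}
\end{equation}
The ${\bf T}_a$ are the colour charges of the four hard partons. We used
colour conservation, which also implies
${\bf T}_3\cdot{\bf T}_4={\bf T}_1\cdot{\bf T}_2$, and the fact that only
$\cos\theta_{12}=\cos\theta_{34}=-1$ are nonzero.

In both channels the Born amplitude is one-gluon exchange, with colour
factor $O={\bf T}_1\cdot{\bf T}_2$. Therefore
$\langle{\bf T}_1\cdot{\bf T}_2\rangle={\rm tr}\,O^3/{\rm tr}\,O^2$. For
$qq'$ the eigenvalues of $O$ are $\frac13$ (six times) and $-\frac23$
(three times), and the ratio is $-\frac13$. For $q\qb'$ they are $\frac16$
(eight times) and $-\frac43$ (once), and the ratio is $-\frac76$. Since
$B_{qq'}=B_{q\qb'}$, Eq.~(\ref{soft}) gives
\begin{equation}
\tfrac{20}3\lambda_{qq'}+10\,\lambda_{q\qb'}=0 .
\end{equation}
With Eq.~(\ref{last}) this shows that all seven $\lambda_c$ vanish, and
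the proof is complete.

\subsection{A three-jet weight for any kernel}
\label{sec:inverse}

Describe a set of three jets by $X_1$, $X_2$ and its shape $\xi$. The shape
is the same set, boosted and rescaled so that $\sum p_Te^{\pm y}=1$.
Tree-level events have $X_{1,2}=x_{1,2}$, and their shapes lie on the
smooth surface $\Omega$ where the transverse momenta add up to zero. If a
three-jet weight $V$ is supported where all jet separations exceed $R$,
each parton forms its own jet and
\begin{equation}
H^{(0)}_c[V](x_1,x_2)=\frac1{\hat s}\int_\Omega d\nu(\xi)\,
T_c(\xi)\,V(x_1,x_2,\xi).
\end{equation}
Here $d\nu$ is the phase-space measure at $\hat s=1$, with the constant
factors included.

Choose a smooth symmetric $\zeta\ge0$ on $\Omega$, not identically zero,
with compact support among such separated shapes. By
Sec.~\ref{sec:three} the $7\times7$ matrix
$G_{cd}=\int d\nu\,\zeta\,T_cT_d$ is positive definite. The functions
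\begin{equation}
e_c=\zeta\sum_d(G^{-1})_{cd}\,T_d
\qquad\mbox{satisfy}\qquad
\int_\Omega d\nu\;T_c\,e_d=\delta_{cd}.
\end{equation}
Extend them off $\Omega$ to smooth symmetric functions of $\xi$ with
compact support. Let $\theta(X)$ be smooth, equal to 1 for $X\le1$ and to
0 for $X\ge2$. For $K\in{\cal K}$ define
\begin{equation}
I[K]=X_1X_2s\;\theta(X_1)\,\theta(X_2)\sum_cK_c(X_1,X_2)\,e_c(\xi).
\end{equation}
This is a three-jet weight in the sense of Sec.~\ref{sec:fact}, and
\begin{equation}
H^{(0)}\big[I[K]\big]=K\qquad\mbox{for } x_1,x_2\le1 .
\label{inverse}
\end{equation}
Every kernel in ${\cal K}$ is thus the tree-level kernel of a measurable
three-jet cross section.

\section{THE BENCHMARK TEST: A PRODUCT RULE TO ANY ORDER}
\label{sec:benchmark}

\subsection{The product rule}
\label{sec:rule}

Starting from the two-jet weight~(\ref{W0}), define three-jet weights
$V_1,V_2,\dots$ and their sums $W_n$ by
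\begin{equation}
V_l=-I\Big[H^{(l)}[W_0]+\sum_{k=1}^{l-1}H^{(l-k)}[V_k]\Big],\qquad
W_n=W_0+\sum_{l=1}^n\as^{\,l-1}\,V_l .
\label{recursion}
\end{equation}
These depend on the windows, on $\mu$ and on the beam energies. They
contain no PDF. Define also
\begin{equation}
\Phi_A=\int dx\,\varphi(x)F^A(x,\mu),\quad
\Psi_A=\int dx\,\psi(x)F^A(x,\mu),\quad
F^A=g^A+\tfrac49\sum_f(q_f^A+\qb_f^A).
\end{equation}

\paragraph{The result.}
{\em Assume Eqs.~(\ref{fact}) and~(\ref{series}). For every $n\ge0$, all
beam energies and all PDFs,
\begin{equation}
S_{AB}[W_n]=\as^2\,\Phi_A\Psi_B+{\cal O}(\as^{n+3}).
\label{main}
\end{equation}
In particular, let $pp$, $pA$, $Ap$ and $AA$ data be taken at any four
energies. Analyse each sample with its own $W_n$, built from the same
$\varphi$, $\psi$ and $\mu$. If $\Phi_A\Psi_A\Phi_p\Psi_p\ne0$, then}
\begin{equation}
\frac{S_{AA}\,S_{pp}}{S_{Ap}\,S_{pA}}=1+{\cal O}(\as^{n+1}).
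\label{rule}
\end{equation}

\paragraph{Proof.}
Suppose that $V_1,\dots,V_{l-1}$ are weights. By
Sec.~\ref{sec:properties} the argument of $I$ in Eq.~(\ref{recursion})
lies in ${\cal K}$, so $V_l$ is a weight too. The recursion is therefore
well defined.

By Eq.~(\ref{series}), the term $\as^{k-1}V_k$ contributes
$\as^{2+l}H^{(l-k)}[V_k]$ to the kernel for each $l\ge k$. For
$1\le l\le n$ the coefficient of $\as^{2+l}$ in $H[W_n]$ is then
\[
H^{(l)}[W_0]+\sum_{k=1}^{l-1}H^{(l-k)}[V_k]+H^{(0)}[V_l].
\]
By Eqs.~(\ref{inverse}) and~(\ref{recursion}) this vanishes in every
channel and for all $x_1,x_2\le1$. The coefficient of $\as^2$ is the
product~(\ref{rank1}). Inserting it into Eq.~(\ref{fact}) gives
Eq.~(\ref{main}).

The leading term of Eq.~(\ref{main}) does not depend on the beam energies.
The numerator and the denominator of Eq.~(\ref{rule}) are therefore both
equal to $\as^4\Phi_A\Psi_A\Phi_p\Psi_p+{\cal O}(\as^{n+5})$. This proves
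Eq.~(\ref{rule}).

\paragraph{Remarks.}
For $\varphi=\psi$, Eq.~(\ref{main}) gives $S_{Ap}=S_{pA}$ to the same
accuracy. One orientation of the beams then suffices, and the baseline is
$S_{AA}=S_{pA}^2/S_{pp}$. If all beam energies are equal,
Eq.~(\ref{det}) shows that even the ${\cal O}(\as^{n+1})$ remainder is
quadratic in the nuclear modification.

The weight $W_0$ is explicit. The weight $W_1$ requires the NLO two-jet
kernel. The weight $W_2$ requires the next-to-next-to-leading order
two-jet kernel and the NLO three-jet kernel. The underlying partonic
cross sections have all been calculated~\cite{Nagy,NNLO}.

\subsection{The choice of beam energies}
\label{sec:energies}

When the energies differ, a given window in $x$ corresponds to different
jet momenta in the different runs. The logarithms of $\hat s/\mu^2$ in the
$V_l$ then take all runs back to the common scale $\mu$, order by order.
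Equation~(\ref{rule}) applies, for example, to OO at 5.36~TeV, $p$O at
9.62~TeV and $pp$ at either 5.36 or 13.6~TeV, with no interpolated
reference.

There is a second option. The proof is unchanged if the windows depend on
the beam species, since each of $\Phi_A$, $\Psi_A$, $\Phi_p$ and $\Psi_p$
still occurs once in the numerator and once in the denominator. Suppose
that each species $B$ has the same energy $E_B$ in all runs, as it does at
fixed magnetic rigidity. Choose its windows to be fixed functions of the
parton energy $xE_B$. The partonic cross sections depend on the beams only
through these energies, and the cutoff $\theta$ can be placed above the
largest beam energy. Then {\em one and the same laboratory-frame weight
serves in all four runs}. For the design energies of Ref.~\cite{Accardi}
this predicts PbPb at 5.5~TeV from $p$Pb at 8.8~TeV and $pp$ at 14~TeV.

\subsection{Other jet cross sections}
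\label{sec:all}

For any $K\in{\cal K}$ define $U_0=I[K]$ and
$U_l=-I[\sum_{k<l}H^{(l-k)}[U_k]]$. The cancellation used above shows that
the weight $\sum_{l=0}^n\as^lU_l$ has the kernel
$\as^3K+{\cal O}(\as^{n+4})$. Each of the seven luminosities
\[
L_c^{AB}(x_1,x_2)=\sum_{(i,j)\in c}f_i^A(x_1,\mu)f_j^B(x_2,\mu),
\]
smeared with any smooth function, is therefore a weighted cross section
through order $n$.

Put $q_f^\pm=q_f\pm\qb_f$, ${\bf q}^\pm=(q_1^\pm,\dots,q_5^\pm)$ and
$\Sigma^\pm=\sum_fq_f^\pm$. An equivalent set of luminosities is
\begin{gather}
L_{gg}=g\,g,\qquad L_{gq}=g\,\Sigma^+,\qquad L_{qg}=\Sigma^+g,\nonumber\\
L_{qq}+L_{qq'}\pm(L_{q\qb}+L_{q\qb'})=\Sigma^\pm\Sigma^\pm,\qquad
N_\pm\equiv L_{qq}\pm L_{q\qb}={\bf q}^\pm\cdot{\bf q}^\pm ,
\end{gather}
where the first factor belongs to beam 1 and the second to beam 2. The
first five are simple products. Each of them obeys
\begin{equation}
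L^{AA}(x_1,x_2)=\frac{L^{Ap}(x_1,x_2')\,L^{pA}(x_1',x_2)}{L^{pp}(x_1',x_2')}
\label{five}
\end{equation}
for any $(x_1',x_2')$ at which the denominator is nonzero.

For $N_\pm$, choose points $t_k$ such that the proton vectors
${\bf q}^\pm_p(t_k)$ form a basis of the span of all ${\bf q}_p^\pm(x)$
with $x>x_0$. Their Gram matrix is $\Gamma_{kl}=N^{pp}_\pm(t_k,t_l)$. If
$\Pi$ is the orthogonal projector on this span, then
\begin{equation}
\sum_{k,l}N_\pm^{Ap}(x_1,t_k)\,(\Gamma^{-1})_{kl}\,N_\pm^{pA}(t_l,x_2)
={\bf q}^\pm_A(x_1)\cdot\Pi\,{\bf q}_A^\pm(x_2).
\label{two}
\end{equation}
The right-hand side is $N^{AA}_\pm$ if the nuclear vectors lie in the span.
This means that every linear relation among the proton's $q_f^+$, or among
its $q_f^-$, that holds for all $x>x_0$ must hold in the nucleus too. An
example is $c=\bar c$. Under this condition Eqs.~(\ref{five})
and~(\ref{two}), inserted into Eq.~(\ref{fact}), express {\em every}
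$S_{AA}[W]$ through $pp$ and $pA$ jet data. This is a statement of
principle, since the inversions may amplify experimental errors strongly.

\subsection{Response to energy loss}

The signed weight does not remove the signal of interest. As an
illustration, let every jet in the $AA$ sample keep a fixed fraction
$\kappa$ of its momentum. Then $w$ is unchanged and $X_{1,2}=\kappa
x_{1,2}$ at LO. By Eq.~(\ref{W0}), $\Phi_A$ in $S_{AA}$ is replaced by
\[
\kappa\int dx\,\varphi(\kappa x)F^A(x)=\int dX\,\varphi(X)F^A(X/\kappa),
\]
and likewise for $\Psi_A$. If $F^A\propto x^{-\beta}$ in the range probed,
the ratio~(\ref{rule}) becomes $\kappa^{2\beta}$. For $\beta=2$, a loss of
1\% lowers it by about 4\%.

\section{UNWEIGHTED PROBES: OPTIMAL BOUNDS ON THE DOUBLE RATIO}
\label{sec:bounds}

\subsection{The bounds}

Let $\sigma(f,f')$ be any factorized cross section, for instance a bin of
a hadron or jet spectrum, with the same energy and cuts in all four
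systems. Write
\[
R_1=\frac{\sigma_{Ap}}{\sigma_{pp}},\qquad
R_2=\frac{\sigma_{pA}}{\sigma_{pp}},\qquad
R_{AA}=\frac{\sigma_{AA}}{\sigma_{pp}},\qquad
D=\frac{R_{AA}}{R_1R_2}.
\]
For $0<m<M$ put $u=f^A-mf^p$ and $v=Mf^p-f^A$, and assume
\begin{equation}
\sigma(u,u),\ \sigma(u,v),\ \sigma(v,u),\ \sigma(v,v)\ \ge\ 0 .
\label{pos}
\end{equation}
At LO this holds whenever $mf_i^p\le f_i^A\le Mf_i^p$ for all partons that
contribute. At higher orders it is an additional assumption, namely that
the corrections do not turn these four cross sections negative.
{\em Under the condition~(\ref{pos}),}
\begin{equation}
1-\epsilon^2\ \le\ D\ \le\ \frac1{1-\epsilon^2},\qquad
\epsilon=\frac{M-m}{M+m}.
\label{bound}
\end{equation}
As an inequality for positive integrals this is classical. It is
Karamata's form of the Gr\"uss inequality~\cite{Karamata}, and it is
closely related to contraction in Hilbert's projective
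metric~\cite{Cohen}. What we add is its use for nuclear cross sections,
and the fact that a QCD observable attains both limits.

For the proof, let $C=R_{AA}-R_1R_2$. By bilinearity,
\begin{align}
\frac{\sigma(u,u)}{\sigma_{pp}}&=(R_1-m)(R_2-m)+C, &
\frac{\sigma(u,v)}{\sigma_{pp}}&=(R_1-m)(M-R_2)-C,\nonumber\\
\frac{\sigma(v,v)}{\sigma_{pp}}&=(M-R_1)(M-R_2)+C, &
\frac{\sigma(v,u)}{\sigma_{pp}}&=(M-R_1)(R_2-m)-C .
\label{four}
\end{align}
Adding one expression from each column, in the four possible ways, gives
$m\le R_{1,2}\le M$.

Let $\bar R=\sqrt{R_1R_2}$. The left column, together with
$1/R_1+1/R_2\ge2/\bar R$, gives
\[
1-D\le\min\big\{(1-m/\bar R)^2,\ (M/\bar R-1)^2\big\}.
\]
The first entry is at most $\epsilon^2$ if $\bar R\le(m+M)/2$, and the
second is at most $\epsilon^2$ otherwise. This is the lower bound. The
geometric mean of the two bounds on $C$ from the right column gives
\[
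D-1\le\prod_{k=1,2}
\Big[mM\Big(\frac1m-\frac1{R_k}\Big)\Big(\frac1{R_k}-\frac1M\Big)\Big]^{1/2}
\le\frac{(M-m)^2}{4mM}=\frac{\epsilon^2}{1-\epsilon^2},
\]
which is the upper bound.

\subsection{Both limits are attained}

Take the LO inclusive jet cross section at $y=0$ and fixed
$x_T=2p_T/\sqrt s$. If the recoiling parton has rapidity $y'$, then
$x_{1,2}=\frac12x_T(1+e^{\pm y'})$. In $pp$ collisions $y'$ has an even
probability density. Let $f_i^A=r(x)f_i^p$ for all $i$. Only the range of
$r$ is restricted, and sum rules are not imposed.

\begin{itemize}
\item Let $r=m$ for $x<x_T$ and $r=M$ for $x>x_T$. Exactly one of the two
partons lies above $x_T$. Hence $R_{1,2}=(m+M)/2$, $R_{AA}=mM$ and
$D=1-\epsilon^2$.
\item Choose $y_0$ so that $|y'|<y_0$ has probability $m/(m+M)$. Let $r=M$
between the two values $\frac12x_T(1+e^{\pm y_0})$ and $r=m$ elsewhere.
Both partons then have the same $r$. Hence $R_{1,2}=2mM/(m+M)$,
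$R_{AA}=mM$ and $D=1/(1-\epsilon^2)$.
\end{itemize}

As an example, modifications of any shape between 0.8 and 1.2 give
$0.96\le D\le1.042$. Conversely, $D\le0.8$ can be an nPDF effect only if
$M/m>2.6$. The ratio measured by ALICE~\cite{ALICE} takes $R_{p\rm O}$ from
a higher energy and a shifted rapidity interval. It differs from $D$ by a
ratio of $p$O modification factors, which Eq.~(\ref{bound}) does not
control.

\section{CONCLUSIONS AND FUTURE PROSPECTS}

Collinear factorization alone implies the relation~(\ref{rule}) among
measurable $pp$, $pA$ and $AA$ jet cross sections. Through the order at
which the weights are built, no change of the proton or nuclear PDFs can
absorb a violation of it. The fit of the nPDFs and the run at the $AA$
energy, both part of the programme of Ref.~\cite{Accardi}, are not needed
for this test.

The result has three limitations.
\begin{itemize}
\item It assumes factorization and does not prove it. Power corrections
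lie outside Eq.~(\ref{fact}). These include hadronization, quark masses,
multiple hard scattering and rescattering in cold nuclear matter. They
must be estimated before a violation is attributed to a hot medium.
\item It is an order-by-order statement. We have not bounded the size of
the first uncancelled term.
\item We have not evaluated the weights $V_l$ or the matrix $G$
numerically, and we make no claim about the precision attainable with
existing data. Signed weights cost statistics. The angular
weight~(\ref{rho}) already has $\int|\rho|\,dw=45/7$, and
Sec.~\ref{sec:nogo} shows that some cost of this kind is unavoidable.
\end{itemize}
The functions $b$, $\chi$, $\zeta$, $\varphi$ and $\psi$ are free. The next
step is to compute $V_1$ and to choose them so that the statistical error
of Eq.~(\ref{rule}) is as small as possible.

\end{document}
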